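# COOPERATIVE PARRONDO'S GAMES FOR ANY NUMBER OF PLAYERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the paradox found by simulation in Toral's cooperative games holds on an open set of probabilities that is the same for every number of players $N\ge3$. On this set game B can lose an arbitrarily large fraction of its tosses while its alternation with a losing game A wins. This establishes, for random mixtures and periodic patterns, the persistence of a Parrondo region of positive volume that Ethier and Lee suggested on numerical grounds. When winning neighbors help a player, we give necessary and sufficient conditions for the paradox and a lower bound on the gain. The bound extends to arbitrary networks.

---

In Parrondo's paradox, two gambling games, neither of which wins by itself, yield a profit when they are alternated. Game A is the toss of a single coin. Game B uses several coins, selected in the original version by the capital of the player [1] and in a later one by his last two results [2].

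Toral [3] let the coin be selected by the results of other players. There are $N\ge3$ players on a ring. We write $x_i=1$ if player $i$ won his last toss and $x_i=0$ otherwise. At each turn a uniformly chosen player $i$ wins or loses one unit in one of two games:

- Game A: he wins with probability $p$.
- Game B: he wins with probability $p_1,p_2,p_3$ or $p_4$ when $(x_{i-1},x_{i+1})$ is $(0,0),(0,1),(1,0)$ or $(1,1)$, respectively.

His simulations at $p=0.5$, $p_1=1$, $p_2=p_3=0.16$, $p_4=0.7$ showed a "strong" paradox: B loses, while the equal random mixture A+B and the pattern $[2,2]=$ AABB… win. Exact computations followed for $N\le12$ [4] and $N\le19$ [5]. They led Ethier and Lee to suggest, without proof, that the paradox persists for all large $N$ on a set of parameters of nonzero volume, both for A+B [5] and for periodic patterns [6]. The cases that we know to be proved for arbitrarily large $N$ lie on the boundary of parameter space, where B has absorbing states. In particular, for $p=1/2$, $p_1=1$, $p_2=p_3\in(1/2,1)$, $p_4=0$, the paradox holds exactly when $N$ is even, with B fair [7]. The games have also been studied on the square lattice [8,9].

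We will prove the suggestion of Ethier and Lee in a stronger form (Theorem 2). We will also decide when the paradox occurs for *attractive* games, those with $p_1<p_2<p_4$ and $p_1<p_3<p_4$ (Theorem 1). Other orderings of the probabilities, including Toral's, and other networks are treated afterwards.

All winning probabilities are taken in $(0,1)$. A *schedule* is a sequence $\gamma_t\in[0,1]$ fixed in advance: at turn $t$ game A is played with probability $\gamma_t$, and B otherwise. Mixtures have $\gamma_t=\gamma\in(0,1)$, and deterministic schedules have $\gamma_t\in\{0,1\}$. If $w_t$ is the probability that toss $t$ is won, the average total capital changes by $2w_t-1$ at that turn. We call a schedule *winning* if
$$W=\liminf_{T\to\infty}\frac1T\sum_{t<T}w_t>\frac12 .$$
Any $N$ consecutive turns lead to the all-loser state with probability bounded below. Hence, at fixed $N$, the initial condition is forgotten exponentially fast, and we may choose it freely. For B alone, $W$ is the stationary probability $P^B$ that a given player is a winner. The game is fair if $P^B=1/2$ and losing if $P^B<1/2$.

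We begin with the mean-field analysis. In terms of
$$\delta=p_2+p_3-p_1-p_4,$$
the mean-field map of [3] is $F(P)=p_1+(p_4-p_1)P+\delta P(1-P)$. The polynomial $F(P)-P$ has degree at most two, is positive at $0$ and is negative at $1$. It therefore has a single zero in $(0,1)$, which exceeds $1/2$ exactly when $F(1/2)>1/2$, that is, when
$$p_1+p_2+p_3+p_4>2. \tag{1}$$
The same argument applies to the map $\gamma p+(1-\gamma)F$ of a mixture. If $p\le1/2$ and $F(1/2)\le1/2$, its fixed point is at most $1/2$. So the mean-field fixed points never give a strong paradox, as Toral expected. The exact stationary equation is instead
$$P^B=F(P^B)-\delta c_2, \tag{2}$$
where $c_n$ is the stationary covariance of $x_0$ and $x_n$. For $\delta>0$, positive correlations cost money. The paradox will arise because game A destroys them.

To make this precise, we allow general rules. In game B, let player $i$ win with a probability $f_i(x)\in(0,1)$ that does not depend on $x_i$. Let $\pi$ be the stationary law of B, let $\pi(g)$ and Cov denote its means and covariances, and put $P_i=\pi(x_i)=\pi(f_i)$. Stationarity of $x_ix_j$ gives
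$$2\,\mathrm{Cov}(x_i,x_j)=\mathrm{Cov}(f_i,x_j)+\mathrm{Cov}(x_i,f_j),\qquad i\ne j. \tag{3}$$
The law $\pi$ is also stationary when every player plays at rate one in continuous time. Harris' inequality [10; 11, Theorem II.2.14] then says that, if all the $f_i$ are nondecreasing, any two nondecreasing functions have nonnegative covariance under $\pi$.

Write $\Delta_jg=g|_{x_j=1}-g|_{x_j=0}$. Let $\mathcal S$ be the convex cone of nondecreasing submodular functions, defined by $\Delta_jg\ge0$ and $\Delta_j\Delta_kg\le0$ for all $j\neq k$. The rules of an attractive game on the ring belong to $\mathcal S$ exactly when $\delta\ge0$.

The schedule will enter through a single number $M$. Put
$$r=1-\frac2N,\qquad h_0=0,\qquad h_{t+1}=rh_t+(1-r)\gamma_t,\qquad M=\liminf_{T\to\infty}\frac1T\sum_{t<T}(1-\gamma_t)h_t .$$
The recursion gives the following values:

- For a mixture, $M=\gamma(1-\gamma)$.
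- For $[2,2]$, the periodic solution equals $1/(1+r^2)$ and $r/(1+r^2)$ at the two B turns, so $M\ge1/4$.
- For a periodic pattern with a fraction $\gamma$ of A turns, the periodic solution has mean $\gamma$ and steps of size at most $2/N$. Hence $M\to\gamma(1-\gamma)$ as $N\to\infty$.
- For a deterministic schedule with $S_T$ changes of game up to time $T$, the bound $h_{t+1}\ge2\gamma_t/N$ gives $M\ge N^{-1}\liminf S_T/T$.

**Lemma.** *Suppose that $f_l\in\mathcal S$ and $P_l\le p$ for every player $l$, and that $\Delta_j\Delta_kf_i\le-\delta\le0$ for some $i$ and $j\neq k$. Start any schedule from $\pi$. If player $i$ is chosen at turn $t$, his probability of winning is at least*
$$P_i+\delta\,(1-\gamma_t)\,h_t\,\mathrm{Cov}(x_j,x_k). \tag{4}$$

*Proof.* A play of B by player $l$ acts on functions as $B_lg=g^0+f_lD$. Here $g^0,g^1$ are $g$ with $x_l$ set to $0,1$, and $D=g^1-g^0$. The operator $A_l$ is the same with $p$ in place of $f_l$. Turn $t$ acts as
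$$G_t=N^{-1}\sum_l[\gamma_tA_l+(1-\gamma_t)B_l].$$

These operators preserve $\mathcal S$. This is a form of the principle, proved by Mossel and Roch for threshold models [12], that local submodularity passes to global influence. We check it directly. Let $g\in\mathcal S$, so that $D$ is nonnegative and nonincreasing, and write $f=f_l$. For distinct $m,n\ne l$, let subscripts denote the value of $x_m$, or of $(x_m,x_n)$. Then
$$\Delta_mB_lg=(1-f_0)\Delta_mg^0+f_0\Delta_mg^1+D_1\Delta_mf\ge0,$$
$$\begin{aligned}\Delta_m\Delta_nB_lg={}&(1-f_{00})\Delta_m\Delta_ng^0+f_{00}\Delta_m\Delta_ng^1+D_{11}\Delta_m\Delta_nf\\&+(f_{10}-f_{00})(D_{11}-D_{10})+(f_{01}-f_{00})(D_{11}-D_{01})\le0,\end{aligned}$$
and $B_lg$ does not depend on $x_l$. The case of $A_l$ is that of constant $f$.

Next, $\pi$ is stationary for B, while Harris' inequality gives
$$\pi(A_lg-g)=\pi\big((p-x_l)D\big)=(p-P_l)\pi(D)-\mathrm{Cov}(x_l,D)\ge0. \tag{5}$$
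Thus $\pi(G_tg)\ge\pi(g)$ for $g\in\mathcal S$. Let $\nu_t$ be the law at turn $t$. Since $\nu_{t+1}(g)=\nu_t(G_tg)$ and $G_tg\in\mathcal S$, induction yields
$$\nu_t(g)\ge\pi(g)\qquad\text{for all }g\in\mathcal S\text{ and all }t. \tag{6}$$

Now take $g=x_j+x_k-x_jx_k\in\mathcal S$, and put $v_t=\nu_t(g)-\pi(g)$ and $c=\mathrm{Cov}(x_j,x_k)$. Only players $j$ and $k$ can change $g$, so $G_tg-rg\in\mathcal S$. For $l=j$ and $l=k$ the quantity (5) is at least $c$. Therefore, by (6),
$$v_{t+1}=(\nu_t-\pi)(G_tg)+\pi(G_tg-g)\ge rv_t+(1-r)\gamma_tc,$$
and so $v_t\ge ch_t$.

Finally, $f_i-\delta g\in\mathcal S$. Its second differences are nonpositive by hypothesis. Its first differences are therefore smallest when all the other players are winners, and there they equal those of $f_i$. Hence (6) gives $\nu_t(f_i)\ge P_i+\delta ch_t$. Together with $p\ge P_i$, this proves (4). ∎

We return to the ring. For an attractive game with $\delta>0$, put $\beta=p_4-(p_2+p_3)/2\in(0,1/2)$, and let $\eta\in(0,1)$ solve $\eta=\beta(1+\eta^2)$. We claim that, for every $N\ge3$,
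$$c_2\ge\eta^2P^B(1-P^B). \tag{7}$$
Indeed, $f_i-(p_4-p_2)x_{i-1}-(p_4-p_3)x_{i+1}$ is nondecreasing. So (3) and Harris' inequality give $c_n\ge\beta(c_{n-1}+c_{n+1})$ for $0<n<N$, an inequality version of Glauber's recursion [13]. The sequence $c_n-\eta^nc_0$ obeys the same inequality and is nonnegative at $n=0$ and $n=N$. As $2\beta<1$, it cannot have a negative minimum. This proves (7).

**Theorem 1.** *Let $N\ge3$, let B be attractive, and suppose that neither A nor B is winning.*

*(a) If $\delta\le0$, no schedule is winning.*

*(b) If $\delta>0$ and $p\ge P^B$, every schedule satisfies*
$$W\ge P^B+\delta\eta^2P^B(1-P^B)\,M. \tag{8}$$
*If in addition both games are fair, every mixture is winning, and a deterministic schedule is winning if and only if $\liminf S_T/T>0$.*

*(c) If $p=1/2$, some mixture is winning if and only if (1) holds. The winning values of $\gamma$ then form an interval $(\gamma_*,1)$.*

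*Proof.* (a) Raise $p$ to $1/2$ and replace each $p_k$ by $\theta+(1-\theta)p_k$, with $\theta\in[0,1)$ chosen by continuity to make B fair. Run the old and new games with the same players and the same uniform random numbers. Since the rules are nondecreasing, every toss won in the old games is won in the new ones. Now exchange winners and losers in the new games. The result is a pair of fair games with rules in $\mathcal S$, for which the lemma gives $w_t\ge1/2$. Before the exchange, therefore, $w_t\le1/2$ for all $t$.

(b) The bound (8) follows from (4) and (7). For fair games it shows that every schedule with $M>0$ wins. Conversely, during an uninterrupted run of one fair game, $\sum|w_t-1/2|$ is bounded independently of the length of the run and of its initial state. So $\sum_{t<T}(w_t-1/2)=O(1+S_T)$.

(c) A mixture is itself a game of type B. By (2), its winning probability $P$ satisfies
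$$P-\tfrac12=(1-\gamma)\big[F(P)-\tfrac12-\delta c_2\big], \tag{9}$$
where $c_2\ge0$ now refers to the mixture. If the mixture wins, then $\delta>0$ by (a). Equation (9) then places $P$ at or below the mean-field fixed point of the mixture, and this forces (1). Conversely, $P\to1/2$ and $c_2\to0$ as $\gamma\to1$. So under (1) the bracket is positive for $\gamma$ near $1$.

Let $\gamma_*<1$ be the least $\gamma\geq0$ with $P\ge1/2$. By continuity, the game with $\gamma=\gamma_*$ is fair. Every $\gamma\in(\gamma_*,1)$ is a mixture of that game with A, and so wins by (b). ∎

For attractive games and fair A, then, a mixture gives the strong paradox precisely when mean-field theory wrongly predicts that B wins. (For related bounds of concave spin systems by their mean-field approximation, see McVinish [14].) For fair games with $\delta>0$, both A+B and $[2,2]$ earn at least $\delta\eta^2/8$ per turn, whatever the value of $N$.

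The probabilities that make B fair depend on $N$. We now show that a single choice of the games gives the paradox for all $N$ at once. Call a schedule *$L$-balanced* if, in any $L$ consecutive turns, the expected number of plays of each game is at least one. Every mixture, and every periodic pattern containing both games, is $L$-balanced for some $L$.

**Theorem 2.** *Fix $L\ge2$ and $0<\epsilon<1/2$, and put $\alpha=3^{-L}$. Let $p\le1/2$, and let B be attractive with $\delta>0$ and*
$$\delta(1-\eta^2)+p_1/\epsilon<1-p_4<\alpha\delta/2 . \tag{10}$$
*Put $\kappa=\alpha\delta/2-(1-p_4)>0$. Then, for every $N\ge3$ and every $L$-balanced schedule,*
$$P^B<\epsilon,\qquad W\ge p\,(1+\kappa/L).$$
*The games B satisfying these hypotheses form a nonempty open set, which contains points with $p_2=p_3$. On it, all these schedules win for $p=1/2$ and for $p$ slightly below $1/2$.*

*Proof.* From (2) and (7),
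$$P^B\le p_1+p_4P^B+\delta(1-\eta^2)P^B .$$
The first inequality in (10) then gives $P^B<\epsilon$.

For the schedule, start from independent states with mean $p$. Let $P(t)$ be the probability that a given player is a winner, and $Q(t)$ the probability that his two neighbors disagree. Then $Q(0)=2p(1-p)\ge p$. If one of the two neighbors plays A, they disagree afterwards with probability at least $p$. Hence
$$Q(t+1)\ge rQ(t)+(1-r)\gamma_t\,p. \tag{11}$$
Since $r\ge1/3$, we have $Q(t)\ge\alpha p$ for $t<L$. Moreover $Q(t+L)\ge r^LQ(t)+(1-r)r^{L-1}p$, and
$$\frac{(1-r)r^{L-1}}{1-r^L}=\frac1{1+r^{-1}+\dots+r^{1-L}}\ge\alpha .$$
So $Q(t)\ge\alpha p$ for all $t$.

By rotation invariance, the two kinds of disagreement are equally likely. The probability of winning a play of B is therefore
$$p_1+(p_4-p_1)P(t)+\delta Q(t)/2,$$
which is at least $p(1+\kappa)$ whenever $P(t)\ge p$. Since $P(t+1)=P(t)+[w_t-P(t)]/N$, induction gives $P(t)\ge p$ and $w_t\ge p[1+(1-\gamma_t)\kappa]$ for all $t$. Averaging over $t$ proves the bound on $W$.

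The hypotheses on B are strict inequalities that do not involve $N$. To satisfy them, take
$$1-p_4=\alpha\delta/4,\qquad p_1=\epsilon\alpha\delta/8,\qquad p_2=p_3=(p_1+p_4+\delta)/2 .$$
As $\delta\to0$ we have $\beta\to1/2$ and $\eta\to1$. So for small $\delta$ the game is attractive and $1-\eta^2<\alpha/8$, which gives (10). ∎

In particular, for any mixture or any periodic pattern containing both games, the Parrondo regions of all the rings $N\ge3$ contain a common set of positive volume.

For A+B and $[2,2]$ the constants improve. By (11), $Q(t)/p$ is at least the periodic solution for $h_t$, and hence at least $3/10$ whenever B can be played. The proof then works with $\alpha=3/10$ and gives $W\ge p(1+\kappa/2)$. As an example, take
$$p=0.499995,\qquad p_1=10^{-7},\qquad p_2=p_3=0.5004,\qquad p_4=0.9999 .$$
Here $\delta=0.0008999$, $1-\eta^2<0.086$ and $\kappa>3.4\times10^{-5}$, and (10) holds with $\epsilon=0.005$. Thus, for every $N\ge3$, game A is losing and game B loses more than 99.5% of its tosses. Yet both A+B and $[2,2]$ are winning, with the small but uniform margin $W>0.500003$.

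We now consider games that are not attractive. Call B *repulsive* if $p_1>p_2>p_4$ and $p_1>p_3>p_4$.

**Theorem 3.** *Let $p=1/2$.*

*(a) If $N\ge6$ is even and B is repulsive and fair, then $W-1/2$ has the sign of $\delta$ for every mixture with $\gamma\ge1/2$.*

*(b) There is a nonempty open set of games with Toral's ordering $\max(p_2,p_3)<1/2<p_4<p_1$ on which B is losing and A+B is winning for every $N\ge13$.*

*Proof.* Put $\sigma_i=2x_i-1$. After a play of B, the conditional mean of $\sigma_i$ has the form
$$a+b_-\sigma_{i-1}+b_+\sigma_{i+1}+d\,\sigma_{i-1}\sigma_{i+1},\qquad d=-\delta/2 .$$
A mixture multiplies all four coefficients by $\lambda=1-\gamma$. With $b=(b_-+b_+)/2$, stationary averages obey
$$(1-2b)\langle\sigma_0\rangle=a+d\langle\sigma_{-1}\sigma_1\rangle. \tag{12}$$

(a) Here $b_\pm<-|d|$, and $p_1,p_4\in(0,1)$ gives $2|b|+|a+d|<1$. In the variables $\tau_i=(-1)^i\sigma_i$ the rules are nondecreasing, so Harris' inequality applies. For a fair game it gives $K_n=\langle\tau_0\tau_n\rangle\ge0$. Since $\tau_j+\tau_k\pm\tau_j\tau_k$ is nondecreasing, it also gives $|\langle\tau_i\tau_j\tau_k\rangle|\le\langle\tau_i\tau_j\rangle+\langle\tau_i\tau_k\rangle$. For $0<n<N$, equation (3) thus becomes
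$$K_n=|b|(K_{n-1}+K_{n+1})+R_n,\qquad R_n=\tfrac d2\big[\langle\tau_{-1}\tau_1\tau_n\rangle+(-1)^n\langle\tau_0\tau_{n-1}\tau_{n+1}\rangle\big],$$
with
$$R_1=0,\qquad |R_2|\le|d|(K_2+K_3),\qquad |R_n|\le|d|(K_{n-1}+K_{n+1}).$$
The cases $n=1,2$, together with $|d|<|b|$, give
$$(1+|d|-b^2)K_2\ge b^2 . \tag{13}$$
So $K_2>0$, and by (12) the coefficient $a=-dK_2$ has the sign of $\delta$. If $d=0$, (12) shows that all mixtures are fair. If $d\ne0$, it shows that $W-1/2$ has the sign of $a$ for small $\lambda$. By continuity, it remains to exclude a fair mixture with $0<\lambda\le1/2$.

By (12), such a mixture would have the same value $K_2=-a/d$ as B. Since $\lambda(|b|+|d|)\le1/2$, its sequence $K_n$ would be convex. As $K_{N-2}=K_2$, this gives $K_3\le K_2$. Its equations for $n=1,2$ would then imply
$$(4-b^2-2|b|-4|d|)K_2\le b^2. \tag{14}$$
Comparing (13) and (14) gives $2|b|+5|d|\ge3$. On the other hand, (14) gives $K_2\le1/3$. Then $|a+d|\ge2|d|/3$, so $2|b|+2|d|/3<1$ and $|d|<3/8$. It follows that $2|b|+5|d|<21/8$, a contradiction.

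(b) We use the annihilating duality [11, Section III.4], applied to these games in [7]. For a nonempty set $U$ of players, let $\sigma_U=\prod_{i\in U}\sigma_i$. Stationarity gives
$$\langle\sigma_U\rangle=\frac1{|U|}\sum_{i\in U}\big\langle\sigma_{U\setminus\{i\}}(a+b_-\sigma_{i-1}+b_+\sigma_{i+1}+d\sigma_{i-1}\sigma_{i+1})\big\rangle .$$
Iterate this identity, using $\sigma_i^2=1$ and stopping at the empty set. We obtain a sum over words in $a,b_-,b_+,d$, each with a coefficient in $[0,1]$. The remainder after $n$ steps is at most $(|a|+|b_-|+|b_+|+|d|)^n$. Near the origin, the sum is thus continuous in the parameters, uniformly in $N$. For $U=\{-1,1\}$ and $N\ge13$, the first five steps are the same as on the infinite line.

Take $d=z$, $b_\pm=b=-z^3$ and $a=z^6/4$, with $z>0$ small. Up to $O(z^6)$, only the following words can contribute:

- *Words $d^k$ with $k\le5$.* Consider the configuration equal to $+1$ at the sites $i\equiv1\pmod3$ and $-1$ elsewhere. It satisfies $\sigma_{i-1}\sigma_{i+1}=\sigma_i$, so $d$-steps preserve the value of $\sigma_U$ on it. This value is initially $-1$, so the empty set is never reached.
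- *Words $b$, $bd$ and $db$.* A single $b$-step cannot erase $\{-1,1\}$, and the other two words leave $|U|$ odd.
- *Words with one $b$ and two $d$'s.* A first $b$-step leaves a pair at distance $1$ or $3$, which two $d$-steps cannot erase. A first $d$-step gives $\{0,2,3\}$ up to symmetry. This set is erased through $\{1,2,3\}$ with weight $(b/3)(d/3)$, or through $\{0,1\}$ with weight $(d/3)b$.

Hence $\langle\sigma_{-1}\sigma_1\rangle=\frac49bd^2+O(z^6)$, uniformly in $N\ge13$. The right side of (12) is $-\frac7{36}z^6+O(z^7)$ for B. Halving the coefficients, it is $\frac7{72}z^6+O(z^7)$ for A+B. The required ordering follows from
$$2p_1-1=a+z+2z^3,\qquad 2p_4-1=a+z-2z^3,\qquad 2p_2-1=2p_3-1=a-z .$$
Fixing a small $z$ and using the uniform continuity gives the open set. ∎

We next ask how the gain is shared among players who are not all equivalent, as on the small-world networks proposed in [3]. Take any finite graph with all degrees at least two. In game B, let player $i$ win with probability $\varphi_i(n)$ when $n$ of his neighbors are winners. Let $\beta,\delta$ now denote positive numbers such that every $\varphi_i$ has first differences at least $\beta$ and second differences at most $-\delta$. The rules then lie in $\mathcal S$.

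**Theorem 4.** *If $P_i=P\le p$ for all $i$, then under any schedule the long-run winning probability of every single player is at least*
$$P+\delta\beta^2P(1-P)\,M. \tag{15}$$
*Games of this kind with $P=1/2$ exist on every such graph, with $\beta$ and $\delta$ depending only on the maximum degree.*

*Proof.* If $l$ is a neighbor of $i$, then $f_i-\beta x_l$ is nondecreasing. So (3) and Harris' inequality give $\mathrm{Cov}(x_i,x_l)\ge\beta P(1-P)$. Applying them again to two neighbors $j,k$ of $i$ gives $\mathrm{Cov}(x_j,x_k)\ge\beta^2P(1-P)$. The lemma now yields (15).

For existence, take $\varphi_i=s_i+\psi$ with $\psi(n)=n/(4n+4)$, and let $n_i$ count the winning neighbors of $i$. The map $s\mapsto\big(\tfrac12-\pi(\psi(n_i))\big)_i$ sends $[1/4,1/2]^N$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $P_i=1/2$ for all $i$. ∎

On the periodic square lattice with a common rule $\varphi$, which is the model of [8,9], the $P_i$ are equal by symmetry. If the increments of $\varphi$ are below $1/4$, the infinite lattice has a unique stationary law [9; 11, Theorem I.4.1]. Weak limits of stationary laws, along growing lattices and converging rules, are stationary. So $P$ converges, locally uniformly in $\varphi$, to a continuous function as both sides of the lattice grow. Along $\varphi=s+\psi$, this limit is below $1/2$ at $s=1/4$ and at least $1/2$ at $s=1/2$. Choose $s$ so that it is just below $1/2$, and apply (15) with $p=1/2$. For each mixture, or periodic pattern containing both games, we obtain an open set of rules on which B loses and the schedule wins on all sufficiently large lattices.

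In conclusion, the cooperative paradox holds on an open set of games for every number of players, and B can be almost surely lost at each toss without destroying it. For attractive games the mechanism is explicit. When a second winning neighbor helps less than the first, the clusters formed by B waste part of the help that winners give, and A recovers it by breaking them up. We have not settled Toral's particular point $(1,0.16,0.16,0.7)$ for large $N$, nor whether the volume of the whole Parrondo region has a limit. A complete criterion for games that are not attractive also remains open.

---

[1] G. P. Harmer and D. Abbott, Nature **402**, 864 (1999).

[2] J. M. R. Parrondo, G. P. Harmer and D. Abbott, Phys. Rev. Lett. **85**, 5226 (2000).

[3] R. Toral, *Cooperative Parrondo's games*, Fluct. Noise Lett. **1**, L7 (2001); cond-mat/0101435.

[4] Z. Mihailović and M. Rajković, Fluct. Noise Lett. **3**, L389 (2003).

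[5] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence*, arXiv:1202.2609.

[6] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence, II*, arXiv:1206.6195.

[7] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence and a related spin system*, Markov Process. Related Fields **19**, 163 (2013); arXiv:1203.0818.

[8] Z. Mihailović and M. Rajković, *Cooperative Parrondo's games on a two-dimensional lattice*, cond-mat/0509783.

[9] S. N. Ethier and J. Lee, *Parrondo games with two-dimensional spatial dependence*, arXiv:1510.06947.

[10] T. E. Harris, Ann. Probab. **5**, 451 (1977).

[11] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[12] E. Mossel and S. Roch, *Submodularity of influence in social networks: from local to global*, SIAM J. Comput. **39**, 2176 (2010).

[13] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[14] R. McVinish, *Dominating occupancy processes by the independent site approximation*, arXiv:2112.02780.
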